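\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathbb F}
\def\R{\mathbb R}
\def\1{\mathbf 1}
\def\cE{\mathcal E}
\def\cM{\mathcal M}

\begin{document}

\title{Sharp asymptotics for the threshold and domination numbers of a random subset of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact asymptotics of the number of linear inequalities needed to describe a random subset of $\{0,1\}^n$. For almost all subsets it is $(c+o(1))2^n\log n/n$, where $1/c=-2\sum_{j\ge1}\log(1-2^{-j})$. We also find the asymptotics of the domination number of a random induced subgraph of the cube, and prove a large deviation principle for it with an explicit rate function. The lower bounds rest on an entropy inequality: a random field of low entropy on the cube becomes nearly independent on entire neighborhoods once a small amount of information is revealed.
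\end{abstract}

\section{Introduction}

How many linear inequalities does it take to describe a set of $0$-$1$ vectors? The question arises in integer programming and in the theory of threshold circuits \cite{Jer75,HIP81,CH11,KW15}. The intersection of $\{0,1\}^n$ with a halfspace is called a \emph{threshold set}. The \emph{threshold number} $\theta(X)$ of $X\subset\{0,1\}^n$ is the least number of threshold sets whose union is $X$. Equivalently, it is the least number of inequalities whose $0$-$1$ solutions are the points outside $X$. Jeroslow \cite{Jer75} showed that its maximum is $2^{n-1}$. Zuev and Lipkin \cite{ZL88} showed that for almost all $X$
\begin{equation}\label{ZL}
C^{-1}\,\frac{2^n}{n}\le\theta(X)\le C\,\frac{2^n\log n}{n}.
\end{equation}
To our knowledge, these are the best published bounds. Our goal is to determine the typical value of $\theta(X)$ up to a factor $1+o(1)$.

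A simpler quantity shows where the difficulty lies. The \emph{domination number} $\gamma(X)$ is the least size of a subset of $X$ that comes within Hamming distance one of every point of $X$.

\begin{ex}
A \emph{star}, i.e., a vertex together with some of its neighbors, is a threshold set. Hence $\theta(X)\le\gamma(X)$. If $X$ contains a Hamming code, then $\gamma(X)\le 2^n/(n+1)$. If instead the centers of the stars are chosen independently at random, then about $2^n\log n/n$ of them are needed.
\end{ex}

An optimal cover could exploit any mixture of algebraic structure and randomness, and a lower bound must account for all such mixtures. We prove that if each vertex belongs to $X$ independently with probability $p$, then
\begin{equation}\label{informal}
\theta(X)\sim\frac{p}{-\sum_{j\ge1}\log(1-p^j)}\cdot\frac{2^n\log n}{n},
\qquad
\gamma(X)\sim\frac{p}{-\log(1-p)}\cdot\frac{2^n\log n}{n}.
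\end{equation}
All logarithms are natural. For $p=1/2$ the two constants are $0.4025\ldots$ and $0.7213\ldots$. In particular, stars do not give an optimal system of inequalities, and independent centers do not give an optimal dominating set.

The series in \eqref{informal} has the following meaning. A threshold set inside $X$ is essentially a sequence of stars, and the $j$th star can use a direction only if the preceding $j-1$ stars use it. Take one coset of a Hamming code as the set of possible centers for $j$th stars. A given point of $X$ is then covered from this coset if its neighbor in the coset and $j-1$ further points lie in $X$. This has probability $p^j$. We show that such cosets can be assembled into threshold sets with negligible loss, and that no other design does better.

The lower bound belongs to a line of work in which a rare event is studied through the relative entropy of the conditioned measure. We use the variational formula on which the weak convergence approach to large deviations is based \cite{BD19}. We also use the principle that conditioning on a little information removes most correlations \cite{Mon08,RT12}, which Kozma and Samotij \cite{KS23} applied to lower tails. The information to be revealed is chosen as in Tao's entropic regularity lemma \cite{Tao06}. These arguments are usually applied to small tuples of variables. To obtain the constants in \eqref{informal} we need joint independence of \emph{all} $n$ neighbors of a vertex, with an error of only $n^{-1+\varepsilon}$. This is the content of Lemma~\ref{lem.star}, whose proof uses the faces of the cube. The upper bound combines the classical use of Hamming codes for covering the cube with a packing of $X$ by small faces.

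The paper is organized as follows. Section~\ref{sec.model} fixes the notation, and Section~\ref{sec.entropy} collects the facts about relative entropy that we need. The results are stated in Section~\ref{sec.results}. In Section~\ref{sec.proof} we prove the estimate behind both lower bounds. In Section~\ref{sec.apply} we construct matching covers and complete the proofs of the theorems. Section~\ref{sec.ext} contains an application to integer programs. The structure of threshold sets inside a random set is analyzed in the appendix.

\section{The model}\label{sec.model}

We identify $Q=\{0,1\}^n$ with $\F_2^n$, so that vertices are added modulo $2$. Let
\[
N=2^n,\qquad b_n=\frac{N\log n}{n},\qquad \ell=\lceil\log^2n\rceil .
\]
The neighbors of $x$ are the points $x+e_i$, $i\in[n]$. For $A\subset[n]$, $\1_A$ is the indicator vector of $A$ and $\langle A\rangle$ is the span of $\{e_i:i\in A\}$. The cosets of $\langle A\rangle$ are the \emph{faces} with directions $A$.

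For $v\in Q$, $w\in\R^n$ and $t\in\R$, the set
\begin{equation}\label{normal}
T=\{v+\1_S:\ S\subset[n],\ w(S)\le t\},\qquad w(S)=\sum_{i\in S}w_i,
\end{equation}
is a threshold set. Conversely, every nonempty threshold set has this form with $t\ge0$, with positive weights, and with all sums $w(S)$ distinct. Indeed, take $v$ to be a minimizer of the defining linear form, increase $t$ slightly, and perturb the weights. We call $v$ a \emph{base} of $T$. By Schl\"afli's bound on the number of regions of a hyperplane arrangement (see \cite{Cov65}), a $d$-dimensional cube has at most
\begin{equation}\label{count}
2\sum_{i\le d}\binom{2^d-1}{i}\le 2^{d^2+1}
\end{equation}
threshold subsets.

Throughout, $p\in(0,1)$ is fixed, and $X\subset Q$ contains each vertex independently with probability $p$. The law of $X$ is denoted by $\mu$. For $0\le s<1$ and $k\in\{1,2,\dots,\infty\}$ define
\begin{equation}\label{constants}
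\psi(s)=-\log(1-s),\qquad \Lambda_k(s)=\sum_{j=1}^k\psi(sp^{j-1}),\qquad c_k=\frac{p}{\Lambda_k(p)}.
\end{equation}
Each $\Lambda_k$ is continuous on $[0,1)$. The constants in \eqref{informal} are $c_\infty$ and $c_1$. Asymptotic notation refers to $n\to\infty$ with all other parameters fixed.

\section{Relative entropy}\label{sec.entropy}

All probability spaces are finite. We write $H$ for entropy, $I$ for mutual information, and $R(\nu\|\lambda)=\int\log(d\nu/d\lambda)\,d\nu$ for relative entropy. The variational formula \cite[Proposition~2.2]{BD19} states that for any function $G$ and any probability measure $\lambda$
\begin{equation}\label{var}
-\log\int e^{-G}d\lambda=\min_\nu\Big\{\int G\,d\nu+R(\nu\|\lambda)\Big\}.
\end{equation}
Since $e^{-u}\le1-u/2$ on $[0,1]$, it follows that
\begin{equation}\label{transfer}
\frac12\int G\,d\lambda\le\int G\,d\nu+R(\nu\|\lambda)\qquad\text{whenever }0\le G\le1 .
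\end{equation}
It is essential for us that the error in \eqref{transfer} is linear in the relative entropy.

Let $\nu$ be the law of a random subset of $Q$, and let $\nu_S$ be the law of its intersection with $S$. If every vertex lies in at most $\Delta$ of the sets $S_1,S_2,\dots$, then
\begin{equation}\label{shearer}
\sum_mR(\nu_{S_m}\|\mu_{S_m})\le\Delta\,R(\nu\|\mu).
\end{equation}
This is a standard form of Shearer's inequality \cite{CGFS86}. To see it, order $Q$ and expand each $R(\nu_S\|\mu_S)$ by the chain rule. By convexity, the term of a vertex can only increase if we condition on all earlier vertices of $Q$ rather than on those in $S$.

Next, let $\P'$ be $\mu$ conditioned on an event of probability $e^{-\kappa}$. Let $Y$ be a function of $X$, and let $\nu^y$ be the law of $X$ under $\P'$ given $Y=y$. Then $\nu^y$ is $\mu$ conditioned on an event of probability $e^{-\kappa}\P'(Y=y)$. Thus, with the expectation and the entropy taken under $\P'$,
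\begin{equation}\label{cost}
\E' R(\nu^Y\|\mu)=\kappa+H(Y).
\end{equation}

Finally, we use Harris' inequality \cite{Har60}: for nonnegative decreasing functions of independent Bernoulli variables, the mean of the product is at least the product of the means.

\section{The main results}\label{sec.results}

\begin{thm}\label{thm.theta}
As $n\to\infty$, $\theta(X)/b_n\to c_\infty$ in probability and in $L^1$.
\end{thm}

For the domination number we obtain a full large deviation principle (LDP).

\begin{thm}\label{thm.gamma}
The sequence $\gamma(X)/b_n$ satisfies the LDP on $\R$ with speed $2^n/n$ and rate function
\[
J(c)=\begin{cases}(1-c/c_1)\log(1/p),&0\le c\le c_1,\\ \infty,&\text{otherwise.}\end{cases}
\]
In particular, $\gamma(X)/b_n\to c_1$ in probability.
\end{thm}

Both lower bounds come from one statement about sequences of stars.

\begin{df}
Let $k\in\{1,\infty\}$. A \emph{$k$-frame} is a sequence $(q_1,\dots,q_m)$ of distinct vertices at pairwise distances at most $\ell$, where $1\le m\le\min(k,\ell)$. It \emph{lies in} $X$ if every $q_j$ belongs to $X$. It \emph{reaches} a vertex $x$ if for some $j\le m$ and $i\in[n]$
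\[
x=q_j+e_i\qquad\text{and}\qquad q_l+e_i\in X\ \text{ for all }l<j.
\]
Let $\cE_k(c)$ be the event that some list of at most $cb_n$ $k$-frames lying in $X$ reaches all but at most $\ell^6N/n$ points of $X$.
\end{df}

\begin{prop}\label{prop.frames}
For $k\in\{1,\infty\}$ and $0<c<c_k$,
\[
\limsup_{n\to\infty}\frac nN\log\P\big(\cE_k(c)\big)\le-\Big(1-\frac c{c_k}\Big)\log\frac1p .
\]
\end{prop}

The next lemma, which is proved in the appendix, connects frames with threshold sets.

\begin{lem}\label{lem.structure}
With probability tending to one, $X$ has the following property. For any $K$ and any $K$ nonempty threshold sets contained in $X$, there are $K$ $\infty$-frames lying in $X$ that reach all but at most $K\ell^5+N/n$ points of the union of these sets.
\end{lem}

\section{The proof of Proposition~\ref{prop.frames}}\label{sec.proof}

\subsection{Independence on neighborhoods}

Given random variables $Z=(Z_q)_{q\in Q}$ and $\Xi$, let
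\[
\mathcal T_x=\sum_{i=1}^nH(Z_{x+e_i}\mid\Xi)-H\big((Z_{x+e_i})_{i\in[n]}\mid\Xi\big).
\]
This is the expected relative entropy of the conditional law of $(Z_{x+e_i})_{i\in[n]}$ given $\Xi$ with respect to the product of its marginals.

\begin{lem}\label{lem.star}
Let $h=\sum_qH(Z_q)$ and $\Gamma>0$. There is a function $\Xi$ of $Z$ such that
\[
H(\Xi)\le h/\Gamma\qquad\text{and}\qquad\sum_{x\in Q}\mathcal T_x\le\Gamma h\,(1+\log n).
\]
\end{lem}

\begin{proof}
Among all functions of $Z$, choose $\Xi$ to minimize $\sum_qH(Z_q\mid\Xi)+\Gamma H(\Xi)$. A minimizer exists because the range of $Z$ has finitely many partitions. Comparison with a constant gives $\Gamma H(\Xi)\le h$. For any function $Y$ of $Z$, comparison with the pair $(\Xi,Y)$ gives
\begin{equation}\label{regular}
\sum_qI(Z_q;Y\mid\Xi)\le\Gamma H(Y\mid\Xi)\le\Gamma H(Y).
\end{equation}

For $A\subset[n]$ and $i\notin A$ put
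\[
D(A,i)=\sum_{x\in Q}I\big(Z_{x+e_i};(Z_{x+e_j})_{j\in A}\mid\Xi\big).
\]
Let $F$ be a face with directions $A$, and take $Y=(Z_q)_{q\in F}$. For every $x\in F$, the tuple $(Z_{x+e_j})_{j\in A}$ is a function of $Y$. Moreover, the points $x+e_i$ with $x\in F$ and $i\notin A$ are all distinct. Therefore \eqref{regular} implies
\[
\sum_{x\in F}\sum_{i\notin A}I\big(Z_{x+e_i};(Z_{x+e_j})_{j\in A}\mid\Xi\big)\le\Gamma\sum_{q\in F}H(Z_q).
\]
The faces with directions $A$ partition $Q$. Summing over them, we obtain
\begin{equation}\label{faces}
\sum_{i\notin A}D(A,i)\le\Gamma h\qquad\text{for every }A\subset[n].
\end{equation}

By the chain rule, for every ordering $i_1,\dots,i_n$ of $[n]$,
\[
\sum_x\mathcal T_x=\sum_{m=0}^{n-1}D(\{i_1,\dots,i_m\},i_{m+1}).
\]
Average this over a uniformly random ordering. By \eqref{faces}, the mean of the $m$th term is at most $\Gamma h/(n-m)$, and the lemma follows.
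\end{proof}

The next lemma bounds the contribution of one vertex that is available as a center with probability at most $s$.

\begin{lem}\label{lem.single}
Let $(u_\alpha)$ be a random finite family of numbers in $[0,1]$, which is nonempty with probability at most $s\in(0,1)$. Then
\[
-\log\E\prod_\alpha(1-u_\alpha)\le\frac1s\,\E\sum_\alpha\psi(su_\alpha).
\]
\end{lem}

\begin{proof}
Let $U=1-\prod_\alpha(1-u_\alpha)$. For a fixed family, apply Harris' inequality to the functions $1-\xi u_\alpha$ of a single Bernoulli($s$) variable $\xi$. This gives $1-sU\ge\prod_\alpha(1-su_\alpha)$, that is, $\psi(sU)\le\sum_\alpha\psi(su_\alpha)$.

Let $s_0\le s$ be the probability that the family is nonempty. We may assume that $s_0>0$. Since $\psi$ is convex and $\psi(0)=0$,
\[
\E\,\psi(sU)\ge s_0\,\psi\Big(\frac s{s_0}\E U\Big)\ge s\,\psi(\E U)=-s\log\E(1-U).\qedhere
\]
\end{proof}

\subsection{Completion of the proof of Proposition~\ref{prop.frames}}

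Suppose that the proposition fails. Then for some $a\in(0,1-c/c_k)$ we have $\P(\cE_k(c))\ge p^{aN/n}$ for infinitely many $n$, and we consider only these $n$. Fix $a'\in(a,1-c/c_k)$. By continuity of $\Lambda_k$, there is $s\in(p,1)$ such that
\[
\beta:=\frac{c\,\Lambda_k(s)}{s(1-a')}<1 .
\]
Let $d(u)$ be the relative entropy of Bernoulli($u$) with respect to Bernoulli($p$). It increases on $[p,1]$ from $0$ to $\log(1/p)$. Hence there is $\eta\in(0,1-s)$ with
\begin{equation}\label{eta}
a\log(1/p)<a'\,d(1-\eta).
\end{equation}
Put $\delta=(1-\beta)/3$ and $K=cb_n$. For each $X\in\cE_k(c)$, fix a list of frames as in the definition of this event.

\medskip\noindent\emph{Step 1. Removing overloaded vertices.}
The \emph{load} of $y\in Q$ is the number of pairs $(F,j)$ such that $F$ is a frame in the list and its $j$th vertex is adjacent to $y$. We claim that for large $n$ there is $S\subset Q$ with $|S|\le Nn^{-1-\delta/2}$ such that every vertex of load at least $n^{2\delta}$ has a neighbor in $S$. To construct it, select each of the at most $K\ell$ pairs $(F,j)$ independently with probability $n^{-\delta}$, and put the corresponding vertices in $S$. Then add one neighbor of each vertex of load at least $n^{2\delta}$ that has none in $S$. The expected size of the result is at most $K\ell n^{-\delta}+Ne^{-n^\delta}$, which proves the claim.

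There are $e^{o(N/n)}$ subsets of $Q$ of size at most $Nn^{-1-\delta/2}$. Therefore one fixed set $S$ works on an event $\cE'\subset\cE_k(c)$ with
\begin{equation}\label{kappa}
\kappa:=-\log\P(\cE')\le(a+o(1))\frac Nn\log\frac1p .
\end{equation}
Let $V$ be the set of vertices with no neighbor in $S$. It is deterministic, $|V|=(1-o(1))N$, and on $\cE'$ every vertex of $V$ has load less than $n^{2\delta}$. From now on $\P'$, $\E'$ and all entropies refer to $\mu$ conditioned on $\cE'$.

\medskip\noindent\emph{Step 2. Encoding the frames.}
Let $Z_q$ be the set of initial segments $(q_1,\dots,q_j)$ of frames in the list with $q_j=q$. Then $\sum_q|Z_q|\le K\ell$, and $Z_q\ne\emptyset$ implies $q\in X$. At most $B=(n+1)^{\ell^2}$ frames end at a given vertex. So $Z$ is described by $NB$ indicator variables, $B$ for each $q$, whose means sum to at most $K\ell$. An indicator with mean $u$ has entropy at most $u\log(e/u)$, which is concave and increasing on $[0,1]$. Hence
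\begin{equation}\label{h}
h:=\sum_qH(Z_q)\le K\ell\log\frac{eNB}{K\ell}=Nn^{-1+o(1)} .
\end{equation}

For $x\in V$ and a frame $\alpha=(q_1,\dots,q_j)$ with $q_j=x+e_i$, define
\[
W(\alpha,x)=\{q_l+e_i:l<j\}\cap V .
\]
This set does not contain $x$. Put
\[
f_{x,i}=\prod_{\alpha\in Z_{x+e_i}}\big(1-p^{|W(\alpha,x)|}\big)\in[0,1].
\]
Since $V$ is deterministic, $f_{x,i}$ is a function of $Z_{x+e_i}$ alone.

Fix a frame in the list and a direction $i$. As $j$ runs through the indices with $q_j+e_i\in V$, the size of $W((q_1,\dots,q_j),q_j+e_i)$ takes the successive values $0,1,2,\dots$, at most $k$ of them. Consequently,
\begin{equation}\label{budget}
\sum_{x\in V}\sum_{i=1}^n\sum_{\alpha\in Z_{x+e_i}}\psi\big(sp^{|W(\alpha,x)|}\big)\le nK\Lambda_k(s)=c\,\Lambda_k(s)\,N\log n .
\end{equation}

\medskip\noindent\emph{Step 3. Replacing $X$ by an independent copy.}
Fix a value $z$ of $Z$ of positive probability, and let $\nu^z$ be the conditional law of $X$. For $x\in V$, let $\cM_x(z)$ be the family of sets $Y\subset Q$ such that
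\[
x\in Y\qquad\text{and}\qquad W(\alpha,x)\not\subset Y\ \text{ for all }i\in[n]\text{ and }\alpha\in z_{x+e_i}.
\]
If $Z=z$ and $X\in\cM_x(z)$, then $x$ is a point of $X$ that no frame in the list reaches. Thus
\[
\sum_{x\in V}\nu^z(\cM_x(z))\le\ell^6N/n .
\]
On the other hand, Harris' inequality gives $\mu(\cM_x(z))\ge p\prod_if_{x,i}$, with the right side evaluated at $z$.

Membership in $\cM_x(z)$ depends only on the vertices in the set $S_x\subset V$ formed by $x$ and all the sets $W(\alpha,x)$ above. Suppose that $y\in W(\alpha,x)$, where $\alpha$ is an initial segment of a frame $F$ in the list. Then $y=q_l+e_i$ and $x=q_j+e_i$ for two vertices $q_l,q_j$ of $F$. The pair $(F,l)$ contributes to the load of $y$ and determines $i$, which leaves at most $\ell$ choices of $x$. So each vertex lies in at most $\Delta=1+\ell n^{2\delta}$ of the sets $S_x$.

Apply \eqref{transfer} to $\nu^z_{S_x}$, $\mu_{S_x}$ and the indicator of $\cM_x(z)$. Sum over $x\in V$ using \eqref{shearer}, and then average over $z$ using \eqref{cost}. In view of \eqref{kappa} and \eqref{h}, this yields
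\begin{equation}\label{step3}
\frac p2\sum_{x\in V}\E'\prod_{i=1}^nf_{x,i}\le\frac{\ell^6N}{n}+\Delta(\kappa+h)\le Nn^{-1+2\delta+o(1)} .
\end{equation}

\medskip\noindent\emph{Step 4. Replacing $Z$ by independent variables.}
Let $\Xi$ be given by Lemma~\ref{lem.star} with $\Gamma=n^\delta$, and put
\[
P_x=\prod_{i=1}^n\E'[f_{x,i}\mid\Xi],\qquad x\in V.
\]
Apply \eqref{transfer} with $G=\prod_if_{x,i}$, taking for $\nu$ the conditional law of $(Z_{x+e_i})_{i\in[n]}$ given $\Xi$ and for $\lambda$ the product of its marginals. After averaging, this gives $\frac12\E'P_x\le\E'\prod_if_{x,i}+\mathcal T_x$. By \eqref{step3}, \eqref{h} and Lemma~\ref{lem.star},
\begin{equation}\label{step4}
\sum_{x\in V}\E'P_x\le Nn^{-1+2\delta+o(1)} .
\end{equation}

\medskip\noindent\emph{Step 5. The independent model leaves more points uncovered.}
Let $\pi_q=\P'(q\in X\mid\Xi)$. We have $H(\Xi)\le hn^{-\delta}=o(N/n)$. By \eqref{shearer} for singletons, \eqref{cost} and \eqref{kappa},
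\[
\E'\sum_qd(\pi_q)\le\kappa+H(\Xi)\le(a+o(1))\frac Nn\log\frac1p .
\]
Consider the random sets $B_1=\{q:\pi_q>s\}$ and $B_2=\{q:\pi_q>1-\eta\}$, and let $V'$ be the set of vertices of $V$ with no neighbor in $B_2$. The last bound and \eqref{eta} show that for large $n$
\begin{equation}\label{sizes}
\E'|B_1|=O(N/n),\qquad N':=\E'|V'|\ge|V|-n\,\E'|B_2|\ge(1-a')N .
\end{equation}

Let $x\in V'$ and $q=x+e_i$. Given $\Xi$, the set $Z_q$ is nonempty with probability at most $\pi_q$. If $q\in B_1$, we use the bound $\E'[f_{x,i}\mid\Xi]\ge1-\pi_q\ge\eta$. If $q\notin B_1$, Lemma~\ref{lem.single} gives
\[
-\log\E'[f_{x,i}\mid\Xi]\le\frac1s\,\E'\Big[\sum_{\alpha\in Z_q}\psi\big(sp^{|W(\alpha,x)|}\big)\Bigm|\Xi\Big].
\]
Summing these bounds and using \eqref{budget} and \eqref{sizes}, we find
\[
\E'\sum_{x\in V'}\log\frac1{P_x}\le\frac{c\,\Lambda_k(s)}sN\log n+n\log\frac1\eta\;\E'|B_1|
=\big(\beta(1-a')+o(1)\big)N\log n .
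\]
Now apply Jensen's inequality to the measure $\E'\sum_{x\in V'}$, whose total mass is $N'$:
\[
\sum_{x\in V}\E'P_x\ge N'\exp\Big(-\frac1{N'}\E'\sum_{x\in V'}\log\frac1{P_x}\Big)\ge Nn^{-\beta-o(1)}=Nn^{-1+3\delta-o(1)} .
\]
This contradicts \eqref{step4} and proves the proposition.\qed

\section{Constructing the covers}\label{sec.apply}

\subsection{Multiple coverings from Hamming codes}\label{sec.code}

Fix $\eta\in(0,1/4)$ and $\lambda>0$. Let $r$ be the power of two in $(\eta n/2,\eta n]$, and put
\[
g=\lfloor n/r\rfloor-1,\qquad n'=gr,\qquad L=g\Big\lceil\frac{\log n}{g\lambda}\Big\rceil .
\]
Then
\begin{equation}\label{params}
g\le2/\eta,\qquad r\le n-n'\le2\eta n,\qquad L=\lambda^{-1}\log n+O(1),\qquad e^{-\lambda L}\le1/n .
\end{equation}
Let $\mathbb G$ be the $\F_2$-vector space with $r$ elements. Call $n'$ of the directions \emph{outer}, and index them by the pairs $(u,y)\in[g]\times\mathbb G$. The other directions are \emph{inner}. Define linear maps $\sigma:Q\to\mathbb G$ and $\tau:Q\to\F_2^g$ as follows. Both vanish on the inner directions, $\sigma(e_{(u,y)})=y$, and $\tau(e_{(u,y)})$ is the $u$th unit vector. Two properties are immediate.
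\begin{itemize}
\item[(H1)] If $A\subset\mathbb G$ and $|A|=L/g$, then $|\sigma^{-1}(A)|=LN/n'$, and every vertex has exactly $L$ outer neighbors in $\sigma^{-1}(A)$.
\item[(H2)] The map $(\sigma,\tau)$ takes distinct values at the outer neighbors of any vertex.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm.theta}}

Let $0<c<c_\infty$. For large $n$ we have $cb_n\ell^5+N/n\le\ell^6N/n$. By Lemma~\ref{lem.structure} and Proposition~\ref{prop.frames},
\[
\P(\theta(X)\le cb_n)\le\P(\cE_\infty(c))+o(1)\to0 .
\]
Hence the mean of the negative part of $\theta(X)/b_n-c_\infty$ tends to zero, and it remains to show that
\begin{equation}\label{upper}
\limsup_{n\to\infty}\E\,\theta(X)/b_n\le c_\infty .
\end{equation}
Fix integers $d,M\ge1$ and let $k=2^d$. Define $\rho_0=p$ and $\rho_t=\rho_{t-1}-\rho_{t-1}^k$, so that $\rho_t\downarrow0$. Put $s=p-\rho_M$, and use the construction of \S\ref{sec.code} with $\lambda=\Lambda_k(s)$.

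\begin{enumerate}
\item \emph{The threshold sets.}
Let $F\subset X$ be a face with directions $i_0,\dots,i_{d-1}$, and let $v\in F$. List $F$ as $q_1,\dots,q_k$, where $q_j=v+\sum_b\epsilon_be_{i_b}$ if $j-1=\sum_b\epsilon_b2^b$ in binary. For each of the other directions $i$, let $m_i\in\{0,\dots,k\}$ be the largest $j$ such that $q_1+e_i,\dots,q_j+e_i\in X$. Then
\[
T(F)=F\cup\{q_j+e_i:\ i\notin\{i_0,\dots,i_{d-1}\},\ j\le m_i\}
\]
is contained in $X$. It has the form \eqref{normal} with $w_{i_b}=2^b$, with $w_i=2k+1-m_i$ for the other directions, and with $t=2k$. Indeed, $q_j$ has weight $j-1$, the point $q_j+e_i$ has weight $2k+j-m_i$, and any point that uses two of the other directions has weight at least $2k+2$.

\item \emph{Colors and depths.}
Choose disjoint sets $A_\omega\subset\mathbb G$, $\omega\in\F_2^d$, each of size $L/g$. Call $q$ a \emph{candidate} if $\sigma(q)$ lies in one of them, and call $(\sigma(q),\tau(q))$ its \emph{color}. There are $O(\log n)$ colors. So for large $n$ we can choose distinct inner directions $i(\chi,t,b)$, one for each color $\chi$, each $t\in[M]$ and each $0\le b<d$.

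Let $\phi:Q\to\F_2^d$ be the linear map that sends each $e_{i(\chi,t,b)}$ to the $b$th unit vector and vanishes on all other directions. If $\sigma(q)\in A_\omega$, define the \emph{depth} of $q$ to be the number $j\in[k]$ such that $j-1$ has binary digits $\phi(q)+\omega$. Since $\phi$ vanishes on the outer directions, (H1) shows that every vertex has exactly $L$ outer neighbors that are candidates of any given depth.

\item \emph{Packing the candidates.}
A \emph{fiber} is a face whose directions are all the inner directions. The maps $\sigma$ and $\tau$ are constant on fibers. In each fiber of candidates of color $\chi$ we perform $M$ rounds. In round $t$ we select every face with directions $i(\chi,t,0),\dots,i(\chi,t,d-1)$ whose vertices are all \emph{free}, meaning that they lie in $X$ and in no face selected earlier.

Whether $q$ is free after $t$ rounds depends only on the restriction of $X$ to the face through $q$ spanned by the directions of those rounds. Hence the $k$ vertices of a face examined in round $t$ are free independently of one another. By induction, a candidate is free after $t$ rounds with probability $\rho_t$. It therefore belongs to a selected face with probability $s$. There are $kLN/n'$ candidates, so the expected number of selected faces is $sLN/n'$.

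For a face $F$ selected in round $t$, form $T(F)$ with $i_b=i(\chi,t,b)$, taking for $v$ the vertex of $F$ of depth $1$. Then $q_j$ is the vertex of $F$ of depth $j$.

\item \emph{The uncovered points.}
Fix $x\in Q$. Let $q=x+e_i$ be an outer neighbor that is a candidate, with depth $j$ and color $\chi$. Let $E_q$ be the event that $q$ lies in a selected face $F=(q_1,\dots,q_k)$ and that $q_l+e_i\in X$ for all $l<j$. If $x\in X$ and $E_q$ occurs, then $x\in T(F)$.

The event $E_q$ depends only on the restriction of $X$ to the fiber of $q$ and to the set
\[
\big(x+\langle\{i(\chi,t,b)\}_{t,b}\rangle\big)\setminus\{x\},
\]
which lies in the fiber of $x$. These two fibers are different, so $\P(E_q)=sp^{j-1}$. Different outer neighbors of $x$ lie in different fibers and, by (H2), have different colors. The events $E_q$ thus depend on disjoint sets of vertices and are independent. The probability that none of them occurs is
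\[
\prod_{j=1}^k(1-sp^{j-1})^L=e^{-\lambda L}\le1/n .
\]
\end{enumerate}

Cover the remaining points of $X$ by singletons, which are threshold sets. This gives $\E\,\theta(X)\le sLN/n'+N/n$, and by \eqref{params}
\[
\limsup_{n\to\infty}\frac{\E\,\theta(X)}{b_n}\le\frac{s}{(1-2\eta)\Lambda_k(s)} .
\]
Letting $\eta\to0$, then $M\to\infty$, and then $d\to\infty$, we obtain \eqref{upper}.\qed

\subsection{Proof of Theorem~\ref{thm.gamma}}

It suffices to prove that
\begin{align}
\frac nN\log\P(\gamma(X)>cb_n)&\to-\infty&&\text{for }c>c_1,\label{uptail}\\
\frac nN\log\P(\gamma(X)\le cb_n)&\to-J(c)&&\text{for }0<c<c_1.\label{lowtail}
\end{align}
Indeed, $\gamma(X)\ge0$ and $J$ is continuous and decreasing on $[0,c_1]$, so these limits give the upper bound for closed sets. Since $J$ is strictly decreasing there, \eqref{lowtail} also shows that every interval $(c',c'']\subset(0,c_1)$ with $c'>0$ has exponential rate $J(c'')$. This gives the lower bound for open sets.

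\medskip\noindent\emph{Proof of \eqref{uptail}.}
Choose $\eta<\min(p,1/4)$ so small that
\[
\frac{p+\eta}{(1-2\eta)\,\psi(p-\eta)}+\eta<c .
\]
Use \S\ref{sec.code} with $\lambda=\psi(p-\eta)$, and let $\mathcal C=\sigma^{-1}(A)$ be as in (H1). Call a vertex \emph{poor} if it has fewer than $(p-\eta)n$ neighbors in $X$, and let $U$ be the number of poor vertices.

For fixed $X$, let $\mathcal C'$ be the image of $\mathcal C$ under a uniformly random automorphism of the cube. The neighbors of $x$ in $\mathcal C'$ form a set of size at least $L$, which is uniformly distributed given its size. If $x$ is not poor, this set misses $X$ with probability at most $(1-p+\eta)^L\le1/n$. The set $\mathcal C'\cap X$, together with the points of $X$ that have no neighbor in it, dominates $X$. Averaging over the automorphism gives
\[
\gamma(X)\le|X|L/n'+N/n+U .
\]
For large $n$, the right side is at most $cb_n$ unless $|X|>(p+\eta)N$ or $U>\eta b_n$. By Hoeffding's inequality, the first event has probability at most $e^{-2\eta^2N}$, and a given vertex is poor with probability at most $e^{-2\eta^2n}$.

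Suppose that the second event has probability $e^{-\kappa}>0$, and let $\nu$ be $\mu$ conditioned on it. Let $\partial x$ be the set of neighbors of $x$. Apply \eqref{var} with $G$ equal to $-2\eta^2n$ times the indicator that $x$ is poor:
\[
R(\nu_{\partial x}\|\mu_{\partial x})\ge2\eta^2n\,\nu(x\text{ is poor})-\log2 .
\]
Summing over $x$ and using \eqref{shearer} with $\Delta=n$, we get $\kappa\ge2\eta^3b_n-(N/n)\log2$. This proves \eqref{uptail}.

\medskip\noindent\emph{Proof of \eqref{lowtail}.}
A dominating set is a list of $1$-frames in $X$ that reaches every other point of $X$. So for large $n$, $\gamma(X)\le cb_n$ implies $\cE_1(c)$, and the upper bound follows from Proposition~\ref{prop.frames}.

For the lower bound we use the theorem of Kabatyanskii and Panchenko \cite{KP88}: the $m$-dimensional cube has a dominating set of size $(1+o(1))2^m/m$. Fix a dyadic rational $a=u/2^d\in(1-c/c_1,1)$, and split $Q$ into $2^d$ parallel faces of dimension $n-d$. In each of $u$ of these faces fix such a dominating set. All these sets lie in $X$ with probability $p^{(a+o(1))N/n}$. Independently, by \eqref{uptail} in dimension $n-d$, with probability tending to one the part of $X$ in each remaining face has domination number at most $(c_1+o(1))2^{-d}b_n$. When both events occur,
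\[
\gamma(X)\le\big((1-a)c_1+o(1)\big)b_n\le cb_n .
\]
Letting $a\downarrow1-c/c_1$ completes the proof.\qed

\section{Applications and extensions}\label{sec.ext}

\subsection{Integer programs}

The \emph{relaxation complexity} $\operatorname{rc}(Y)$ of $Y\subset\{0,1\}^n$ is the least number of facets of a polyhedron whose set of integer points is $Y$. It measures the size of the smallest integer program for $Y$ without auxiliary variables. Kaibel and Weltge \cite{KW15} showed that $\{0,1\}^n$ is the set of integer solutions of $n+1$ inequalities. As they observe, this implies that for full-dimensional $Y$
\[
\theta(Q\setminus Y)\le\operatorname{rc}(Y)\le\theta(Q\setminus Y)+n+1 .
\]
Almost all subsets of the cube are full-dimensional, so Theorem~\ref{thm.theta} with $p=1/2$ gives the following.

\begin{cor}
For all but an $o(1)$ fraction of the sets $Y\subset\{0,1\}^n$,
\[
\operatorname{rc}(Y)=\frac{1+o(1)}{-2\sum_{j\ge1}\log(1-2^{-j})}\cdot\frac{2^n\log n}{n}.
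\]
The same expression gives, for almost all Boolean functions $f$ of $n$ variables, the least number of linear threshold functions whose disjunction is $f$.
\end{cor}

Auxiliary variables change the answer greatly. Hrube\v s and Talebanfard \cite{HT23} showed that every $Y$ is the intersection of the cube with a projection of a polytope with $O(2^{n/2})$ facets.

\subsection{The lower tail of the threshold number}

Proposition~\ref{prop.frames} suggests that \eqref{lowtail} also holds for $\theta(X)$, with $c_\infty$ in place of $c_1$. We have not proved this. The exceptional event in Lemma~\ref{lem.structure} is small enough for Theorem~\ref{thm.theta}, but our proof does not control it at speed $2^n/n$.

\section{Appendix: Proof of Lemma~\ref{lem.structure}}

Call a vertex $v$ \emph{irregular} if one of the following holds.
\begin{itemize}
\item[(a)] There are disjoint $C,D\subset[n]$ with $|C|\le\ell$ and $|D|=\ell^2$, and distinct points $q_1,\dots,q_\ell$ of $v+\langle C\rangle$, such that $q_l+e_i\in X$ for all $l\le\ell$ and $i\in D$.
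\item[(b)] Some face through $v$ of dimension at most $2\ell^2$ has a threshold subset of size at least $\ell^5$ that is contained in $X$.
\end{itemize}
The $\ell^3$ points in (a) are distinct. By the union bound and \eqref{count}, and because $\log n\le\sqrt\ell$,
\[
\P(v\text{ is irregular})\le(n+1)^{\ell+\ell^2}2^{\ell^2}p^{\ell^3}+(n+1)^{2\ell^2}2^{4\ell^4+1}p^{\ell^5}=e^{-\Omega(\ell^3)} .
\]
A Hamming ball of radius $3\log_2n$ has $e^{O(\ell)}$ points. By Markov's inequality, with probability tending to one at most $N/n$ vertices lie within distance $3\log_2n$ of an irregular vertex. Also, by \eqref{count}, $X$ contains a threshold set of size at least $n^3$ with probability at most $2^{n^2+1}p^{n^3}\to0$. Assume from now on that the first event occurs and the second does not.

Let $T\subset X$ be a nonempty threshold set. Write it as in \eqref{normal}, with base $v$, positive weights and distinct subset sums. If $v+\1_S\in T$, then $T$ contains the whole face $v+\langle S\rangle$, so $|S|<3\log_2n$. Hence all such sets $T$ with an irregular base together cover at most $N/n$ points. We assign to each of them the frame $(v)$. We do the same if $|T|\le\ell$.

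It remains to show that if $v$ is regular and $|T|>\ell$, then one frame reaches all but at most $\ell^5$ points of $T$. List the subsets of $[n]$ in increasing order of weight as $S_1=\emptyset,S_2,\dots$, and put
\[
q_j=v+\1_{S_j}\quad(j\le\ell),\qquad C=\bigcup_{j\le\ell}S_j,\qquad D=\{i\notin C:\ w(S_\ell)+w_i\le t\}.
\]
Since $|T|>\ell$, all $q_j$ belong to $T$. For each $i\in C$ the singleton $\{i\}$ is one of $S_2,\dots,S_\ell$, so $|C|<\ell$. Thus $(q_1,\dots,q_\ell)$ is an $\infty$-frame lying in $X$. For $i\in D$, all the points $q_l+e_i$ belong to $T$. Since (a) fails at $v$, it follows that $|D|<\ell^2$.

Now let $x=v+\1_S\in T$, and suppose that $S$ contains some $i\notin C\cup D$. Then
\[
w(S\setminus\{i\})+w_i\le t<w(S_\ell)+w_i,
\]
so $S\setminus\{i\}=S_j$ for some $j<\ell$, and $x=q_j+e_i$. For $l<j$, the set $S_l\cup\{i\}$ is lighter than $S$, and therefore $q_l+e_i\in T\subset X$. This shows that the frame reaches $x$.

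Consequently, the points of $T$ that are not reached all lie in $T\cap(v+\langle C\cup D\rangle)$. This is a threshold subset of a face through $v$ of dimension at most $2\ell^2$, and it is contained in $X$. Since (b) fails at $v$, it has fewer than $\ell^5$ points.\qed

\end{document}
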